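\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The global relation and the Cauchy data\\ of the Ernst equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
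\maketitle

\begin{abstract}
We characterize the Cauchy data of the matrix equation $\Div(x\nabla g\,g^{-1})=0$, which contains the Ernst equation, in any smooth Jordan domain of the right half-plane and outside any smooth body of revolution with the topology of a ball. No smallness or analyticity is assumed. Data that satisfy the global relation always belong to a meromorphic solution, given by a linear Fredholm equation. For unitary data there are no poles, so the global relation is necessary and sufficient. For the Ernst equation, the Dirichlet-Neumann map is the only continuous solution of the global relation through the trivial data, and the relation is sufficient at every order of perturbation around any regular solution. However, it is not sufficient for the full nonlinear problem: we construct data that satisfy it and admit no regular solution, because of singularities that no polynomial Lax pair detects.
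\end{abstract}
{\bf MSC:} 35Q15, 35J57, 37K15, 58E20, 83C15

\section{Introduction and main results}
We look for the conditions under which Dirichlet and Neumann data, given together on the boundary of a domain $\Omega$ of $\HH=\{z=x+iy,\ x>0\}$, belong to a solution of
\begin{equation}\label{eq}
\Div(x\,\nabla g\,g^{-1})=0,\qquad g:\Omega\to GL_n(\C).
\end{equation}
On the solid $\widehat\Omega\subset\R^3$ obtained by rotating $\Omega$ about the axis $x=0$, this equation reads
\begin{equation}\label{eq3}
\Delta g=\sum_{j=1}^3\partial_jg\,g^{-1}\partial_jg.
\end{equation}
When $n=1$, the function $\log g$ solves the conductivity equation with conductivity $x$. Unitary solutions and positive Hermitian solutions are axially symmetric harmonic maps. We call $g$ an \emph{Ernst solution} if
$$g=\frac1f\begin{pmatrix}1&b\\ b&f^2+b^2\end{pmatrix},\qquad f>0,\quad b\in\R.$$
Then (\ref{eq}) is the Ernst equation for $f+ib$, which governs stationary axisymmetric vacuum spacetimes.

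Equation (\ref{eq}) has a Lax pair \cite{BZ,Mai}. Integrating it around the boundary gives a constraint on the two types of data, the \emph{global relation} of the unified transform method \cite{F}. The method rests on the expectation that this necessary condition determines one type of data from the other. Chaabi, Rigat and Wielonsky \cite{CRW} record the conjecture that some Lax pair always has this property, and they verify it in a disk for the conductivities $x^p$ with $p$ even. Sufficiency of the global relation is known for certain linear elliptic equations in convex polygons \cite{Ash} and for evolution equations such as the nonlinear Schr\"odinger equation \cite{FIS}. For nonlinear elliptic equations, the relation has mainly been used with special, linearizable boundary conditions, see \cite{FLP} and, for the Ernst equation, \cite{LF}.

The same question arises in general relativity. The interior metric of a rotating body prescribes, up to finitely many constants, the Cauchy data of the Ernst potential on its surface, and one asks whether an asymptotically flat vacuum exterior exists. The exterior is unique \cite{MS}. Mars \cite{Mars} found infinitely many necessary conditions on the data, and their sufficiency is stated as a conjecture in \cite[Section I]{MMV}. In that paper, MacCallum, Mars and Vera obtain necessary and sufficient conditions for first and second order perturbations of a static body. They leave open both the perturbations of a rotating body and the full problem.

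The closest earlier work that we know is that of Hauser and Ernst \cite{HE}. Under a hypothesis of analytic continuation across the boundary, they compute a monodromy matrix from the data on the surface of a fluid body. They state that its holomorphy outside the body gives an exterior without singularities. The matrix $M$ below is essentially theirs, and we shall see that holomorphy alone does not exclude singularities. For weak fields, the Dirichlet problem is treated by a Riemann--Hilbert method in \cite{AKMN}. The description of solutions by holomorphic patching data goes back to \cite{Ward,WM}, and we use it in the $\dbar$ form of the dressing method \cite{ZM}.

We write $k^\dagger=-\bar k$ for the reflection in the axis, and consider two types of domains.
\begin{itemize}
\item[(I)] $\Omega$ is the interior of a smooth Jordan curve $\Gamma\subset\HH$. We let $z_0=z_1$ be a point of $\Gamma$ with smallest abscissa.
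\item[(II)] $\Gamma$ is the right half of a smooth Jordan curve symmetric about the axis, and $\Omega$ is the unbounded component of $\HH\setminus\Gamma$. We let $z_0$ and $z_1$ be the upper and lower endpoints of $\Gamma$. The solid $\widehat\Omega$ is the whole exterior of the body, including its part of the axis.
\end{itemize}
Let $\gamma:[0,\ell]\to\Gamma$ be the arclength parametrization from $z_0$ to $z_1$, with $\Omega$ on its left. Put $L=\Gamma\cup\Gamma^\dagger$. Let $\DD$ be the union of the components of $\bar\C\setminus L$ that meet $\Omega\cup\Omega^\dagger$, and let $E$ be the remaining component.

\emph{Cauchy data} are pairs $(\varphi,\psi)$ of matrix functions on $\Gamma$, where $\varphi$ is invertible and smooth on $\partial\widehat\Omega$, and $\psi$ is continuous. They carry the topology of $C^2\times C^0$. They are \emph{regular} if (\ref{eq3}) has an axially symmetric solution in $\widehat\Omega$, of class $C^1$ up to the boundary, such that $g=\varphi$ and $g_ng^{-1}=\psi$ on $\Gamma$. Here $g_n$ is the outer normal derivative. In case (II) we also require
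\begin{equation}\label{decay}
g=I+O(|z|^{-1}),\qquad \nabla g=O(|z|^{-2}),\qquad z\to\infty.
\end{equation}

For $k\notin L$, let $\lambda(s)$ be a continuous square root of $(k-\gamma(s)^\dagger)/(k-\gamma(s))$ on $[0,\ell]$, and solve
\begin{equation}\label{ode}
T'=\tfrac14\big[(1+\lambda)(\varphi'\varphi^{-1}+i\psi)+(1+\lambda^{-1})(\varphi'\varphi^{-1}-i\psi)\big]T,\qquad T(0)=I.
\end{equation}
In case (I), the holonomy is $H=T(\ell)$. In case (II), we set $H=\varphi(z_1)^{-1}T(\ell)$ if $\lambda(\ell)=1$, and $H=\varphi(z_0)T(\ell)$ if $\lambda(\ell)=-1$. The global relation is
\begin{equation}\label{GR}
H=I\qquad\text{for all }k\in E\text{ and both choices of }\lambda.
\end{equation}
For $n=1$ and a disk, it is the exponential of the relation in \cite{CRW} for the conductivity $x$.

Let $\omega$ be the segment $[z_0^\dagger,z_0]$. Let $\lambda_0(k)$ be the square root of $(k-z_0^\dagger)/(k-z_0)$ in $\bar\C\setminus\omega$ that equals $1$ at infinity. We denote by $H_\pm(k)$ the holonomy for $\lambda(0)=\pm\lambda_0(k)$, and we set
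$$M(k)=H_-(k),\qquad k\in\DD.$$
If (\ref{GR}) holds, then $M$ has a continuous extension $\tilde M:\bar\C\to GL_n(\C)$ that is smooth outside a finite union $\LL$ of smooth compact arcs and satisfies
\begin{equation}\label{ext}
|\nabla\tilde M|\le c\dist(k,\LL)^{-1/2};\qquad\text{in case (I), }\tilde M=I\text{ on }\omega\text{ and }\tilde M=\varphi(z_0)\text{ near }\infty,
\end{equation}
see Lemma \ref{lem-ext}. We fix any such extension and put $q=\tilde M^{-1}\partial_{\bar k}\tilde M$. This function vanishes almost everywhere outside a bounded open set $U\subset E\setminus\omega$, and we take $U=E$ in case (II). For $k\in E\setminus\omega$, let $R(z,k)$ be the square root of $(k-z)(k-z^\dagger)$ that is continuous in $z\in\bar\Omega$ and equals $\lambda_0(k)(k-z_0)$ at $z_0$. We define an operator on matrix functions in $L^\infty(U)$ by
\begin{equation}\label{K}
K_zf(k)=-\frac1{2\pi}\int_Uf(k')q(k')\Big(\frac{R(z,k)+R(z,k')}{k'-k}-1\Big)\frac{dA(k')}{R(z,k')}.
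\end{equation}
It is compact, and it is computed from the boundary data alone. Let $Z$ be the set of $z\in\bar\Omega$ for which $1$ is an eigenvalue of $K_z$. Our first result characterizes the regular data.

\begin{theorem}\label{main}
Let $\Omega$ be of type (I) or (II), and let $(\varphi,\psi)$ be Cauchy data.

(i) If (\ref{GR}) holds, then $Z$ is a compact subset of $\Omega$, and the function
\begin{equation}\label{rep}
g(z)=I+\frac1\pi\int_U\frac{Y(z,k)q(k)}{R(z,k)}\,dA(k),\qquad Y=I+K_zY,
\end{equation}
solves (\ref{eq}) in $\Omega\setminus Z$. It is $C^1$ up to $\Gamma$ and has the Cauchy data $(\varphi,\psi)$. In case (II), it is smooth across the axis and satisfies (\ref{decay}). Locally, $Z$ is the zero set of a real analytic function $\delta\not\equiv0$ such that $\delta g$ is real analytic.

(ii) The data are regular if and only if (\ref{GR}) holds and $Z=\emptyset$. The solution is then unique and given by (\ref{rep}).
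\end{theorem}

For a fixed boundary, this settles the perturbative problem at all orders and around any background.

\begin{corollary}\label{pert}
Let $(\varphi_\eps,\psi_\eps)=\sum_{j=0}^N\eps^j(\varphi_j,\psi_j)$, where $(\varphi_0,\psi_0)$ is regular. The equation and the boundary conditions, including (\ref{decay}) in case (II), can be satisfied modulo $\eps^{N+1}$ by some $g_\eps=\sum_{j=0}^N\eps^jg_j$ if and only if (\ref{GR}) holds modulo $\eps^{N+1}$.
\end{corollary}

Whether the condition $Z=\emptyset$ is needed depends on the target. We call the data \emph{unitary} if $\varphi$ is unitary and $\psi^*=-\psi$. We call them \emph{positive} if $\varphi$ is positive Hermitian and $\psi\varphi$ is Hermitian.

\begin{theorem}\label{unitary}
Unitary Cauchy data are regular if and only if they satisfy the global relation. The solution is then unitary.
\end{theorem}

For positive $\varphi$, the Dirichlet problem has exactly one positive solution $g$, see Section \ref{sec-pos}. The Dirichlet-Neumann map is $\Lambda(\varphi)=g_ng^{-1}$.

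\begin{theorem}\label{positive}
Let $\GG$ be the set of positive Cauchy data that satisfy the global relation. The graph of $\Lambda$ is open and closed in $\GG$, and it is the connected component of $(I,0)$. In particular, $\Lambda$ is the only continuous map on positive Dirichlet data that vanishes at $I$ and has its graph in $\GG$.
\end{theorem}

\begin{remark}
By uniqueness, the conditions $g^T=g$, $\bar g=g$ and $\det g=1$ pass from the Cauchy data to the solution. Thus Theorem \ref{positive} applies to Ernst solutions, and Theorem \ref{unitary} applies to harmonic maps into $S^3=SU(2)$ and into $S^2=\{g\in SU(2),\ g^T=g\}$.
\end{remark}

The last result shows that $\GG$ can have other components, and that changing the Lax pair does not remove them. Let $D_a=\{|z-a|<1\}$ with $a>1$. A \emph{polynomial Lax form} is a matrix $1$-form $B[g]$, of any size, with two properties. First, its entries are polynomials in the entries of $g$ and of their derivatives, whose coefficients are functions of $(z,z^\dagger)$ holomorphic near $\bar{D_a}\times\bar{D_a}{}^\dagger$. Second, $dB=B\wedge B$ for every local Ernst solution $g$.

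\begin{theorem}\label{spurious}
Let $a>1$.

(i) There is an Ernst solution near $\partial D_a$ for which every polynomial Lax form has trivial holonomy along $\partial D_a$, but whose Cauchy data are not regular in $D_a$. In particular, for some $\varphi$ the global relation has at least two solutions $\psi$.

(ii) There are a domain $\Omega\supset\bar{D_a}$ of type (II), with analytic $\Gamma$, and an Ernst solution in $\bar\Omega\setminus D_a$, smooth across the axis and satisfying (\ref{decay}), for which every polynomial Lax form has trivial holonomy along $\partial D_a$. Its Cauchy data on $\Gamma$ satisfy the global relation and are not regular.
\end{theorem}

\begin{remark}
Polynomial conservation laws, including the nonlocal ones built successively from their potentials, correspond to triangular Lax forms. So conditions obtained by integrating such laws cannot guarantee a regular vacuum exterior. We know \cite{Mars} only through \cite{MMV}, and have not compared its formulas with this class.

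In (ii) one has $g=I+m/|z|+o(1/|z|)$ with $m$ real symmetric. Conjugation by a constant rotation makes $m$ diagonal, which removes the NUT charge. The body in (ii) is not convex, and we do not provide a matter model for it. As in \cite{MMV}, regularity excludes ergoregions.
\end{remark}

Section \ref{sec-lax} deals with the Lax pair and the matrix $M$. Theorem \ref{main} and its corollary are proved in Section \ref{sec-dbar}. Theorems \ref{unitary}, \ref{positive} and \ref{spurious} are proved in Section \ref{sec-DN}.

\section{The Lax pair and its holonomy}\label{sec-lax}
Let $R^2=(k-z)(k-z^\dagger)$ and $\lambda=R/(k-z)$. The Lax pair is $dY=WY$, where
\begin{equation}\label{W}
W=\tfrac12(1+\lambda)\,g_zg^{-1}dz+\tfrac12(1+\lambda^{-1})\,g_{\bar z}g^{-1}d\bar z.
\end{equation}
From $\lambda_{\bar z}=-(\lambda^{-1})_z=1/(2R)$ and $\lambda-\lambda^{-1}=2x/R$, one gets
$$dW-W\wedge W=\frac1{2R}\big[(xg_zg^{-1})_{\bar z}+(xg_{\bar z}g^{-1})_z\big]\,d\bar z\wedge dz.$$
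Hence $W$ is flat exactly when (\ref{eq}) holds. Along $\Gamma$ we have $g_zdz=\frac12(g_s+ig_n)ds$ and $g_{\bar z}d\bar z=\frac12(g_s-ig_n)ds$, so the Lax pair restricts to (\ref{ode}).

Put $\widehat\lambda=\lambda(\ell)$ in case (I) and $\widehat\lambda=-\lambda(\ell)$ in case (II). Then
\begin{equation}\label{wind}
\widehat\lambda=\lambda(0)\quad\text{for }k\in E,\qquad \widehat\lambda=-\lambda(0)\quad\text{for }k\in\DD.
\end{equation}
In case (I) this is a count of winding numbers. In case (II), the second equality is clear at $k=\infty$, and $\DD$ is connected. For the first one, close $\Gamma$ by two segments of the axis and a large half-circle. This loop does not enclose $k$ or $k^\dagger$, and $\lambda\sim\pm ie^{-i\arg z}$ changes sign along the half-circle.

\begin{proposition}\label{nec}
Regular data satisfy (\ref{GR}). The same is true if the solution is only defined outside a disk $D\Subset\Omega$, provided that $W$ has trivial holonomy along $\partial D$ for $k\in E$.
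\end{proposition}
\begin{proof}
For $k\in E$, each branch of $W$ is flat and continuous up to the boundary, so its holonomy along every loop is trivial. This proves case (I). In case (II), use the loop just described. By (\ref{decay}), the transport along the half-circle tends to $I$. On the axis, $W=dg\,g^{-1}$ if $\lambda=1$, and $W=0$ if $\lambda=-1$. In the limit, the two segments give the factor $\varphi(z_1)^{-1}$ or $\varphi(z_0)$ in the definition of $H$.
\end{proof}

The global relation concerns $k\in E$. The main point of this section is that it forces a second identity in $\DD$.

\begin{lemma}\label{lem-M}
The transports of (\ref{ode}) along subintervals, and their inverses, are bounded uniformly in $k$. The matrix $M$ is holomorphic in $\DD$ and belongs to $C^{1/2}(\bar\DD)$, and it depends continuously on the data in that norm. If (\ref{GR}) holds, then
\begin{equation}\label{inner}
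H_+H_-=I\quad\text{in }\DD,
\end{equation}
and in case (I) also $M(z_0)=M(z_0^\dagger)=I$.
\end{lemma}
\begin{proof}
The transports are holomorphic in $k\notin L$, including at infinity, so we may assume that $k$ is bounded. Let $d(s)=\min(|k-\gamma(s)|,|k-\gamma(s)^\dagger|)$. Then $|\lambda^{\pm1}|\le cd^{-1/2}$ and $|\partial_k\lambda^{\pm1}|\le cd^{-3/2}$. By Gronwall's inequality, the transport along an interval of length $\eps$ and its inverse are $I+O(\sqrt\eps)$, uniformly in $k$. By Duhamel's formula,
$$|M'(k)|\le c\int_0^\ell d^{-3/2}ds\le c\dist(k,L)^{-1/2}.$$
Since $L$ is smooth, integration gives the H\"older bound. For two sets of data at distance $\eta$, the same formula bounds the difference of the matrices $M$ by $c\eta$, and its derivative by $c\eta\dist(k,L)^{-1/2}$. This gives the continuous dependence.

Assume (\ref{GR}), and let $k_*$ be $\gamma(s_*)$ or $\gamma(s_*)^\dagger$, with $0<s_*<\ell$. Write $H=QNP$. Here $P$ and $N$ are the transports along $[0,s_*-\eps]$ and $[s_*-\eps,s_*+\eps]$, and $Q$ is the remaining factor. Near $k_*$, the matrix $P$ is a continuous function of $(k,\lambda(0))$, and $Q$ is a continuous function of $(k,\widehat\lambda)$. Let $P_\pm$ and $Q_\pm$ be their values at $(k_*,\pm\lambda_0(k_*))$. Recall that $N=I+O(\sqrt\eps)$.

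Letting $k\to k_*$ in $E$ and using (\ref{wind}), we get $Q_\pm P_\pm=I+O(\sqrt\eps)$. Hence also $P_+Q_+=I+O(\sqrt\eps)$. When $k\to k_*$ in $\DD$, the signs of $\lambda(0)$ and $\widehat\lambda$ are opposite, so every limit value of $H_+H_-$ has the form
$$(Q_-P_+)(Q_+P_-)+O(\sqrt\eps)=I+O(\sqrt\eps).$$
As $\eps$ is arbitrary, the bounded holomorphic function $H_+H_-$ tends to $I$ at all but finitely many boundary points. This proves (\ref{inner}).

In case (I), the transport along $[\eps,\ell-\eps]$ is continuous near $k=z_0$ and $k=z_0^\dagger$, for each branch. It differs from $H$ by $O(\sqrt\eps)$. Since $H=I$ in $E$, the last assertion follows.
\end{proof}

\begin{lemma}\label{lem-ext}
If (\ref{GR}) holds, then $M$ has an extension as in (\ref{ext}). If a sequence of data satisfying (\ref{GR}) tends to $(\varphi,\psi)$, the extensions can be chosen so that the functions $q$ converge almost everywhere, with a common bound $c\dist(k,\LL)^{-1/2}$.
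\end{lemma}
\begin{proof}
In case (II), let $F=\bar\DD$. In case (I), let $F=\bar\DD\cup\omega\cup\{|k|\ge\rho\}$ with $\rho$ large, and define $M$ on the added sets as in (\ref{ext}). By Lemma \ref{lem-M}, $M\in C^{1/2}(F)$. Whitney's linear extension operator $\mathcal E$ \cite[Chapter VI, \S2]{St} gives a function $\mathcal EM\in C^{1/2}$ that is smooth off $F$, with $|\nabla\mathcal EM|\le c\|M\|_{C^{1/2}}\dist(k,F)^{-1/2}$.

Each component of $F$ has a connected complement. So the components lie in the interiors of disjoint closed topological disks on which $\mathcal EM$ is invertible. As $GL_n(\C)$ is connected, there is a smooth map $M_1:\bar\C\to GL_n(\C)$ that is as close as we like to $\mathcal EM$ on these disks. Take $\tilde M=\chi\mathcal EM+(1-\chi)M_1$, where $0\le\chi\le1$ is smooth, supported in the disks, and equal to $1$ near $F$. For nearby data with matrix $M^\sharp$, take $\tilde M+\mathcal E(M^\sharp-M)$.
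\end{proof}

\section{Characterization by a $\dbar$ problem}\label{sec-dbar}
\subsection{The $\dbar$ problem on a two-sheeted surface}\label{sec-gen}
We need a slightly more general setting than that of (\ref{K}). Let $U\subset\C$ be bounded and open. Let $X$ be a closed set of pairs $(z,\tilde z)$ of points outside $U$, in which nearby pairs are joined by short paths. A pair $(z,z^\dagger)$ is called real and is identified with $z$. Other pairs occur only in Section \ref{sec-spur}. We fix a continuous square root of $(k-z)(k-\tilde z)$ on $X\times U$.

For $z\ne\tilde z$, let $S$ be the compact Riemann surface of the points $p=(k,R)$ with $R^2=(k-z)(k-\tilde z)$. The function $\lambda=R/(k-z)$ maps $S$ biholomorphically onto $\bar\C$, and it equals $\pm1$ at the two points $\infty_\pm$ above infinity. The fixed square root and its opposite identify the part of $S$ above $U$ with $\tilde U=U\times\{\pm\}$, which does not depend on the pair.

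Let $q$ be a measurable matrix function on $\tilde U$, extended by zero, with $|q|\le c\dist(k,\LL)^{-1/2}$ for a finite union $\LL$ of smooth compact arcs. We set
\begin{equation}\label{C}
\CC f(p)=-\frac1{2\pi}\int_{\tilde U}f(p')\Big(\frac{R+R'}{k'-k}-1\Big)\frac{dA(k')}{R'},\qquad Kf=\CC(fq),
\end{equation}
and we call a pair \emph{singular} if $1-K$ is not invertible on $L^\infty(\tilde U)$. Only the values of $f$ on the support of $q$ matter. In particular, when $q$ vanishes on the sheet $-$, we recover (\ref{K}) and the set $Z$.

As a function of $p$, the kernel in (\ref{C}) has a single pole, at $p'$. Hence
\begin{equation}\label{Cprop}
\partial_{\bar k}\,\CC f=f,\qquad \CC f(\infty_-)=0,\qquad \CC f(\infty_+)=\frac1\pi\int_{\tilde U}\frac{f}{R}\,dA.
\end{equation}

\begin{lemma}\label{lem-K}
For bounded $f$, the function $\CC(fq)$ is continuous on $S$. The operator $K$ is compact, and it is continuous in norm on $X$. It is holomorphic in $(z,\tilde z)$ when both points are outside the support of $q$. If $q_j\to q$ almost everywhere with a common bound $c\dist(k,\LL)^{-1/2}$, the corresponding operators converge in norm, uniformly on $X$.
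\end{lemma}
\begin{proof}
By the inequality of arithmetic and geometric means,
$$\Big|\frac R{R'}\Big|\le\frac12\Big(\frac{|k-z|}{|k'-z|}+\frac{|k-\tilde z|}{|k'-\tilde z|}\Big),\qquad \frac1{|R'|}\le\frac12\Big(\frac1{|k'-z|}+\frac1{|k'-\tilde z|}\Big).$$
With the triangle inequality, this bounds the kernel in (\ref{C}) by a constant times
$$|k'-k|^{-1}+|k'-z|^{-1}+|k'-\tilde z|^{-1}.$$
The integral of $|q|$ over any disk of radius $r$ is $O(r^{3/2})$. A dyadic decomposition then gives
$$\sup_{k\in\C}\int_{|k'-k|<\eps}\frac{|q(p')|}{|k'-k|}\,dA(k')=O(\sqrt\eps).$$
So cutting off the kernel smoothly within distance $\eps$ of $k$, $z$ and $\tilde z$ changes $\CC(fq)$ by $O(\sqrt\eps)\|f\|_\infty$, uniformly in $p$ and in the pair.

It remains to check the continuity and convergence statements for the truncated kernel. That kernel is bounded, and it is continuous in $p$. It is a finite sum of products of a bounded function of $p$, a continuous function of $(k,k')$, and a bounded function of $p'$. The truncated operator is therefore compact, by the Arzel\`a--Ascoli theorem. It is continuous in the pair, because the square root is so in $L^\infty(U)$, and it is continuous in $q\in L^1$. Finally, holomorphy is clear from (\ref{C}).
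\end{proof}

A \emph{solution on $S$} is a continuous row or matrix function $y$ on $S$ such that $\dbar y=yq\,d\bar k$ away from the arcs above $\LL$. Away from these arcs $q$ is locally bounded, so solutions are in $W^{1,r}_{\rm loc}$ for all $r<\infty$ and the product rule applies. By Morera's theorem, a continuous function that is holomorphic away from the arcs is constant. The same is true for a bounded function that is continuous except at finitely many points. In particular, every solution satisfies $y=y(\infty_-)+\CC(yq)$.

\begin{lemma}\label{lem-crit}
For $z\ne\tilde z$, the following are equivalent.

(a) The pair is not singular.

(b) The equation $Y=I+KY$ has a solution.

(c) There is a matrix solution on $S$ that is invertible at every point.

(d) No row solution on $S$, other than $0$, vanishes at a point.
\end{lemma}
\begin{proof}
Clearly (a) implies (b). If (b) holds, then $Y=I+\CC(Yq)$ is a solution on $S$. The function $e^{-\CC(\tr q)}\det Y$ is holomorphic, and therefore
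\begin{equation}\label{det}
\det Y=\exp\CC(\tr q).
\end{equation}
This gives (c). If $Y$ is as in (c) and $y$ is a row solution, then $yY^{-1}$ is constant, whence (d). Finally, the rows of an element of $\ker(1-K)$ extend to solutions that vanish at $\infty_-$. So (d) implies (a), by the Fredholm alternative.
\end{proof}

At a nonsingular pair, let $Y=I+\CC(Yq)$ and $g=Y(\infty_+)$. By (\ref{Cprop}), this agrees with (\ref{rep}). At a real pair, $Y=I+h/k+O(k^{-2})$ near $\infty_-$, where
$$h(z)=-\frac1{2\pi}\int_{\tilde U}Yq\,\frac{k-iy-R}{R}\,dA.$$
By the truncation used in Lemma \ref{lem-K}, the integrals defining $g$ and $h$ are continuous on the set of nonsingular real pairs.

\begin{lemma}\label{lem-dress}
Let $z\in\HH$ be nonsingular, with $z$ and $z^\dagger$ outside the support of $q$.

(a) Near $z$, the function $g$ solves (\ref{eq}), we have $dY=WY$, and
\begin{equation}\label{dh}
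dh=-\tfrac x2\,(g_zg^{-1}dz-g_{\bar z}g^{-1}d\bar z).
\end{equation}

(b) Consider a path in $X$ starting at $z$, along which the two points of the pair are distinct and outside the support of $q$. If $g$ continues analytically along the path with invertible values, then the path contains no singular pair.
\end{lemma}
\begin{proof}
By (\ref{C}), $Y=Y_1+RY_2$, where $Y_1$ and $Y_2$ are functions of $(z,k)$ that are analytic in $z$ and holomorphic in $k$ near the branch points. Since $q$ does not depend on $z$, the derivatives $Y_z$ and $Y_{\bar z}$ at fixed $k$ satisfy the same $\dbar$ equation as $Y$. Moreover $R_z=-\lambda/2$ and $R_{\bar z}=1/(2\lambda)$.

Hence $Y_zY^{-1}$ is holomorphic on $S$, except for at most a simple pole at $\lambda=\infty$. It equals $0$ at $\lambda=-1$ and $g_zg^{-1}$ at $\lambda=1$, so it is $\frac12(1+\lambda)g_zg^{-1}$. The same argument applies to $Y_{\bar z}Y^{-1}$, with the pole at $\lambda=0$. Thus $dY=WY$, the form $W$ is flat, and (\ref{eq}) holds. Near $\infty_-$ we have $\lambda=-1-x/k+O(k^{-2})$, which gives (\ref{dh}).

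In (b), $W$ continues along the path as a flat analytic form with values in the Banach algebra of bounded matrix functions on the support of $q$. So the solution $Y$ of $dY=WY$ continues analytically along the path. The identity $Y=I+KY$ persists, and Lemma \ref{lem-crit} applies.
\end{proof}

On the axis the surface $S$ degenerates, and we use a direct argument.

\begin{lemma}\label{lem-axis}
Let $\Omega$ be of type (II). Let $\tilde M:\bar\C\to GL_n(\C)$ be continuous, and holomorphic in $\DD$. Suppose that $q=\tilde M^{-1}\partial_{\bar k}\tilde M$ satisfies the bound above, and define $K_z$ by (\ref{K}). Then $K_z$ has a limit in norm at $z=\infty$, and $1-K_z$ is invertible at $\infty$ and on the axis. Near the axis and away from $\Gamma$, the function $g$ is analytic in $(x^2,y)$. Moreover $g=I+O(|z|^{-1})$, and
\begin{equation}\label{axis}
g(z)=\tilde M(z)^{-1}\tilde M(\infty)\qquad\text{on the axis above }z_0.
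\end{equation}
\end{lemma}
\begin{proof}
Since $E$ is bounded and connected, $R(z,k)/R(z,k')\to1$ uniformly as $z\to\infty$. On the axis, $R=k-z$ above $z_0$ and $R=z-k$ below $z_1$. So $K_zf=-\frac1\pi\int fq\,\kappa\,dA$, where
$$\kappa=\frac1{k'-k}-\frac1{k'-z}\quad\text{on the upper part of the axis},\qquad \kappa=\frac1{k'-k}\quad\text{on the lower part and at }\infty.$$
An element $f$ of $\ker(1-K_z)$ thus extends continuously to $\bar\C$, satisfies $\partial_{\bar k}f=fq$, and vanishes at $z$ or at $\infty$. Then $f\tilde M^{-1}$ is constant, so $f=0$. On the upper part, the solution of $Y=I+K_zY$ is $\tilde M(z)^{-1}\tilde M(k)$, and (\ref{rep}) gives (\ref{axis}). The other assertions follow from (\ref{rep}) and $R^2=(k-iy)^2-x^2$.
\end{proof}

\subsection{Recovery of the boundary data}
\begin{proof}[Proof of Theorem \ref{main}]
Assume (\ref{GR}). We first solve the $\dbar$ problem explicitly for $z$ on $\Gamma$. Put
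$$Y_0(k,\lambda_0(k))=\tilde M(k),\qquad Y_0(k,-\lambda_0(k))=I.$$
In case (I), $Y_0$ is a continuous function of $(k,\lambda)$ across the cut $\omega$, because $\tilde M=I$ there. For $k\notin L$ and both branches, we have
\begin{equation}\label{inv}
H\,Y_0(k,\lambda(0))=Y_0(k,\widehat\lambda).
\end{equation}
Indeed, by (\ref{wind}) this is (\ref{GR}) when $k\in E$. When $k\in\DD$, it is the definition of $M$ for one branch, and (\ref{inner}) for the other.

Let $z=\gamma(s)\in\HH$, with $0\le s<\ell$. A point $p\in S$ above $k\notin L$ selects the branch with $\lambda(s)=\lambda(p)$. Write $H=Q\,T(s)$, and define
\begin{equation}\label{Ybd}
Y(p)=T(s)\,Y_0(k,\lambda(0))=Q^{-1}\,Y_0(k,\widehat\lambda).
\end{equation}
The two expressions agree by (\ref{inv}). The quantities $T(s)$ and $\lambda(0)$ are holomorphic in $p$ as long as $k$ avoids $\gamma([0,s])$ and its reflection. The quantities $Q$ and $\widehat\lambda$ are holomorphic in $p$ as long as $k$ avoids $\gamma([s,\ell])$ and its reflection. Hence $Y$ is continuous on $S$, except possibly at finitely many points. It is bounded by Lemma \ref{lem-M}.

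Above $U$, the condition $\lambda(0)=\lambda_0(k)$ describes the sheet $+$. The first expression in (\ref{Ybd}) therefore shows that $\dbar Y=Yq\,d\bar k$ away from finitely many arcs. At $\infty_-$ we have $\lambda\equiv-1$ and $Y=I$. Consequently $Y=I+\CC(Yq)$, and $z\notin Z$ by Lemma \ref{lem-crit}.

At $\infty_+$ we have $\lambda\equiv1$ and $T(s)=\varphi(z)\varphi(z_0)^{-1}$, while $\tilde M(\infty)=\varphi(z_0)$ in both cases. Near $\infty_-$, the coefficient of (\ref{ode}) is $-ix\psi/(2k)+O(k^{-2})$. Thus
\begin{equation}\label{bd}
g(\gamma(s))=\varphi(\gamma(s)),\qquad h(\gamma(s))=-\frac i2\int_0^sx\psi\,ds.
\end{equation}

By Lemma \ref{lem-K}, the set $Z$ is closed. We have seen that it misses $\Gamma\cap\HH$, and in case (II) it misses the axis and a neighborhood of $\infty$ by Lemma \ref{lem-axis}. So it is a compact subset of $\Omega$. The analytic Fredholm theorem gives the local description of $Z$ and $g$, and $\delta\not\equiv0$ because $\Omega$ is connected and $Z\ne\Omega$.

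By Lemmas \ref{lem-dress} and \ref{lem-axis}, $g$ solves (\ref{eq3}) away from $Z$. It is continuous up to $\Gamma$, where it equals $\varphi$. By Lemma \ref{lem-reg} below, it is $C^1$ up to $\Gamma$, and it satisfies (\ref{decay}) in case (II). As $h$ is continuous, (\ref{dh}) holds up to $\Gamma$, where it reads $dh=-\frac i2xg_ng^{-1}ds$. Comparison with (\ref{bd}) gives $g_ng^{-1}=\psi$. This proves (i), and the sufficiency in (ii).

Conversely, suppose that the data are regular, with solution $g^\flat$. Then (\ref{GR}) holds by Proposition \ref{nec}. By Lemma \ref{lem-reg}, $g^\flat$ is analytic and equals $g$ near $\Gamma$. So $g$ continues along every path in $\Omega$, and Lemma \ref{lem-dress}(b) gives $Z=\emptyset$. Finally $g=g^\flat$ in $\Omega$, by analyticity.
\end{proof}

The following facts, used above, are classical; the gradient estimate goes back to Heinz \cite{Hz}. We include the argument because no bound on the energy is available in advance.

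\begin{lemma}\label{lem-reg}
Solutions of (\ref{eq3}) are real analytic. Suppose that a solution in a collar of $\partial\widehat\Omega$ is continuous up to the boundary, where it equals $\varphi$. Then it is $C^{1,1/2}$ up to the boundary, with a bound that depends only on the collar, on $\|\varphi\|_{C^2}$, on $\|g^{-1}\|_\infty$ and on the modulus of continuity of $g$. Two such solutions with the same Cauchy data coincide in the collar. For a solution near infinity, the first condition in (\ref{decay}) implies the second.
\end{lemma}
\begin{proof}
For analyticity, see \cite{Mor}. Let a vector function $w$ satisfy $|\Delta w|\le c_0(|\nabla w|^2+\beta)$ and $|w|\le m$ in a closed ball of radius $d$. We claim that, if $m$ is small in terms of $c_0$, then
\begin{equation}\label{grad}
|\nabla w|\le c\,(m/d+\beta d)\qquad\text{at the center}.
\end{equation}
Let $N$ be the maximum of $d'|\nabla w|$, where $d'$ is the distance to the boundary of the ball. At a maximum point, apply the gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} in the ball of radius $\theta d'$, with $\theta\le1/2$. This gives $N\le c_1(m/\theta+\theta N^2+\beta d^2)$. Take $\theta=\min(1/2,1/(2c_1N))$. If $m\le1/(8c_1^2)$, we get $N\le8c_1m+4c_1\beta d^2$, which proves (\ref{grad}). With $w=g-I$ and $\beta=0$, this gives the assertion at infinity.

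Now let $w$ be the difference of $g$ and a smooth extension of $\varphi$. Then $|\Delta w|\le c_0(|\nabla w|^2+1)$. In a thinner collar we have $2c_0|w|\le1$, and each real component $w_j$ satisfies
$$\Delta(\pm w_j+c_0|w|^2)\ge-2c_0.$$
Comparison with a smooth solution of $\Delta V=-2c_0$ that vanishes on $\partial\widehat\Omega$ gives $|w|\le c\dist(\cdot,\partial\widehat\Omega)$. By (\ref{grad}), $\nabla w$ is bounded near the boundary. So is $\Delta w$, and the $W^{2,r}$ estimates \cite[Chapter 9]{GT} give the $C^{1,1/2}$ bound.

Finally, the difference $w$ of two solutions with the same Cauchy data satisfies $|\Delta w|\le c(|w|+|\nabla w|)$, and so does its extension by zero across the boundary. It vanishes by unique continuation \cite{Ar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pert}]
Replace $\eps$ by a nilpotent Jordan block of size $N+1$. The data then take their values in the algebra $\mathfrak A=M_n(\C)\otimes\C[\eps]/(\eps^{N+1})$ of block triangular matrices, and identities modulo $\eps^{N+1}$ become exact. Necessity follows from Proposition \ref{nec}.

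Conversely, if (\ref{GR}) holds, write $M=\sum\eps^jM_j$. We may take $\tilde M=\tilde M_0+\sum_{j\ge1}\eps^j\mathcal EM_j$. Then $1-K_z$ is block triangular, and its diagonal blocks are the operator of the background. They are invertible by Theorem \ref{main}(ii), so $Z=\emptyset$. Solving $Y=I+K_zY$ order by order shows that $Y$ and $g$ take their values in $\mathfrak A$.
\end{proof}

\section{The Dirichlet-Neumann map}\label{sec-DN}
\subsection{Case of unitary data}
The argument is a vanishing lemma, of the kind that is familiar for Riemann--Hilbert problems with Schwarz symmetry \cite{Zh}.

\begin{proof}[Proof of Theorem \ref{unitary}]
Assume (\ref{GR}). The substitution $(k,\lambda)\mapsto(k^\dagger,1/\bar\lambda)$ preserves the sign in $\lambda(0)=\pm\lambda_0$. For unitary data, it changes the coefficient of (\ref{ode}) into minus its adjoint. Hence
\begin{equation}\label{Munit}
M(k^\dagger)^*=M(k)^{-1}.
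\end{equation}
Let $z\in\Omega$. The map $p=(k,R)\mapsto p^\dagger=(k^\dagger,-\bar R)$ is an antiholomorphic involution of $S$. It preserves each of the two sheets above $E\setminus\omega$, and it fixes the points above the axis.

Let $y$ be a row solution on $S$ with $y(\infty_-)=0$. Put $\widehat y=y\tilde M^{-1}$ on the sheet $+$ above $E\setminus\omega$, and $\widehat y=y$ elsewhere. Then $\widehat y$ is holomorphic away from the curves above $L$. By (\ref{Munit}), the scalar function $\widehat y(p)\,\widehat y(p^\dagger)^*$ has no jump across these curves. It is therefore constant, and it vanishes at $\infty_-$. Above the axis it equals $|\widehat y|^2$. Since $E\setminus\omega$ is connected and contains a segment of the axis, $\widehat y$ vanishes above $E$. Hence $\ker(1-K_z)=0$, and $Z=\emptyset$.

By Theorem \ref{main}, the data are regular. The function $(g^*)^{-1}$ is a solution with the same Cauchy data as $g$, so $g$ is unitary. The converse is Proposition \ref{nec}.
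\end{proof}

\subsection{Case of positive data}\label{sec-pos}
With the metric $\tr(g^{-1}dg)^2$, the positive Hermitian matrices form a complete, simply connected manifold of nonpositive curvature, and (\ref{eq3}) is its harmonic map equation. We use two known facts about such targets. The Dirichlet problem with smooth data on a smooth bounded domain has a smooth solution \cite{Ham}. The distance $d(g_1,g_2)$ between two harmonic maps is subharmonic \cite{SY}. In case (I), they give a unique positive solution, which is axially symmetric by uniqueness.

In case (II), place the origin on the axis inside the body. Solve the problem in $\widehat\Omega\cap\{|z|<j\}$, with $g_j=I$ on the outer sphere. The maximum principle gives $d(g_j,I)\le c/|z|$, and then $d(g_j,g_{j'})\le c/j$ for $j'>j$. By (\ref{grad}), interior estimates and Lemma \ref{lem-reg}, the limit is a solution that is $C^1$ up to the boundary and satisfies (\ref{decay}). It is unique by the maximum principle. So $\Lambda$ is well defined in both cases.

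\begin{proof}[Proof of Theorem \ref{positive}]
If $\varphi_j\to\varphi$ in $C^2$, the corresponding solutions converge uniformly, by the maximum principle. By Lemma \ref{lem-reg}, they are bounded in $C^{1,1/2}$ near the boundary, so their normal derivatives converge uniformly. Thus $\Lambda$ is continuous. Its graph lies in $\GG$ by Proposition \ref{nec}, and it is closed there. It is connected, because the set of positive $\varphi$ is convex.

It remains to show that the graph is open in $\GG$. At a point of the graph, $1-K_z$ is invertible for all $z$ in the closure of $\Omega$ in $\bar\C$, by Theorem \ref{main} and Lemma \ref{lem-axis}. By compactness, the inverses are uniformly bounded. Consider a sequence in $\GG$ that tends to this point. By Lemmas \ref{lem-ext} and \ref{lem-K}, its operators converge to $K_z$ uniformly in $z$. So all but finitely many of its terms have $Z=\emptyset$, and they are regular.

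Let $g$ be the solution for such a term. The function $g^*$ is a solution with the same Cauchy data, so $g$ is Hermitian. It is invertible everywhere and positive on $\Gamma$, hence positive. The term therefore belongs to the graph of $\Lambda$.
\end{proof}

\subsection{Spurious solutions of the global relation}\label{sec-spur}
It is known that a noncompact group can produce singularities in loop group constructions, see e.g. \cite{BRS}. Here we must confine them to a compact set, and find a way around that set in $\C^2$. A rotation of the spectral plane achieves both. We denote by $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, and we put $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$.

\begin{proof}[Proof of Theorem \ref{spurious}(i)]
Let $t(k)=(k-\sqrt{a^2-1})/(k+\sqrt{a^2-1})$. Then $D_a=\{|t|<r\}$ for some $r<1$, and $t(k^\dagger)=1/\bar{t(k)}$. Fix $r<r_0<1$. We describe a pair by $\zeta=t(z)$ and $\tilde\zeta=1/t(\tilde z)$, with $|\zeta|,|\tilde\zeta|\le r_0$. The real pairs are those with $\tilde\zeta=\bar\zeta$.

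The surface $S$ has a global coordinate $v$ with $v^2=(t-\zeta)/(1-\tilde\zeta t)$. Above $r_0<|t|<1/r_0$, it is identified with a fixed annulus in a variable $u$ by
$$u^2=t,\qquad v=u\,(1-\zeta u^{-2})^{1/2}(1-\tilde\zeta u^2)^{-1/2},$$
with principal branches. We label the sheets so that $u=\pm1$ at $\infty_\pm$. Let $\chi$ be a smooth real function of $|t|$ that equals $1$ near $[0,r_0]$ and $0$ near $[1,\infty]$, and let $\chi^\dagger(t)=\chi(1/\bar t)$. For $\mu>0$, we apply Section \ref{sec-gen} with
$$q\,d\bar k=\alpha:=\mu\,\big(u\,\dbar\chi\;\sigma_++u^{-1}\,\dbar\chi^\dagger\,\sigma_-\big).$$

\emph{Step 1. The singular set is invariant under rotations.} The map $(u,v)\mapsto(e^{i\theta}u,e^{i\theta}v)$ sends the surface of $(\zeta,\tilde\zeta)$ to that of $(e^{2i\theta}\zeta,e^{-2i\theta}\tilde\zeta)$. It changes $\alpha$ by conjugation with a constant diagonal matrix. By Lemma \ref{lem-crit}(c), the pair $(se^{i\theta},se^{-i\theta})$ is singular if and only if $(s,s)$ is. Let $\Sigma_\mu$ be the set of these complex $s$, with $|s|<r_0$.

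For $s=0$ we have $v=u$, and $\exp\big(\mu(\chi u\sigma_++\chi^\dagger u^{-1}\sigma_-)\big)$ is an invertible solution on $S$. So $0\notin\Sigma_\mu$, and $\Sigma_\mu$ is discrete by the analytic Fredholm theorem.

\emph{Step 2. Every $s\in(0,r)$ belongs to some $\Sigma_\mu$.} Take $\zeta=\tilde\zeta=s$. On $|v|=1$, the function $u$ is odd, analytic and unimodular. Let $\Pi_+$ and $\Pi_-$ be the projections of $L^2(|v|=1)$ onto the strictly positive and strictly negative powers of $v$. On the closed span of $v^2,v^4,\dots$, consider the Hankel operator $AF=\Pi_-(uF)$.

It is compact, because $u$ is continuous. It is not zero. Indeed, $v^2u$ does not extend holomorphically to $|v|<1$, since its square $v^4(v^2+s)/(1+sv^2)$ has simple zeros there. Let $\mu=1/\|A\|$, choose $F\ne0$ with $\mu^2A^*AF=F$, and put $G=-\mu AF$. Then
$$\Pi_-(G+\mu uF)=0,\qquad \Pi_+(F+\mu u^{-1}G)=0.$$
So $F$ and $G+\mu uF$ extend holomorphically to $|v|<1$, while $G$ and $F+\mu u^{-1}G$ extend holomorphically to $|v|>1$, including $\infty$. In particular, $F$ and $G$ continue to the whole $u$-annulus. The row
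$$y=\big(F+\mu\chi^\dagger u^{-1}G,\ \ G+\mu\chi uF\big)$$
is therefore a nonzero solution on $S$. It vanishes at $v=0$, because $F(0)=0$ and $G+\mu uF$ is odd. By Lemma \ref{lem-crit}(d), $s\in\Sigma_\mu$.

The compact operator $K$ is proportional to $\mu$, so $r\in\Sigma_\mu$ for at most countably many $\mu$. Each $\Sigma_\mu$ is countable, so these values of $\mu$ cannot account for every $s\in(0,r)$. We can thus fix $\mu$ such that $r\notin\Sigma_\mu$ and $\Sigma_\mu\cap(0,r)\ne\emptyset$. The solution $g$ of Lemma \ref{lem-dress} is then defined near $\partial D_a$. Its Cauchy data are not regular in $D_a$, by Lemmas \ref{lem-reg} and \ref{lem-dress}(b).

\emph{Step 3. Reduction to an Ernst solution.} Consider a nonsingular real pair. The substitution $v\mapsto-v$ changes $\alpha$ into $-\alpha=\sigma_3\alpha\sigma_3$. Hence $\sigma_3Y(-v)\sigma_3Y(v)^{-1}$ is constant, and its values at $\infty_\pm$ give $g\sigma_3g=\sigma_3$. The substitution $v\mapsto1/\bar v$, followed by taking adjoints, preserves $\alpha$. Hence $Y(v)\sigma_3Y(1/\bar v)^*$ is constant, which gives $g\sigma_3g^*=\sigma_3$. Finally, $\det g=1$ by (\ref{det}).

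It follows that $g=g_0I+g_1\sigma_1+g_2\sigma_2$, with real coefficients and $g_0^2-g_1^2-g_2^2=1$. Conjugation by $e^{i\pi\sigma_1/4}$ makes $g$ real symmetric. After a change of sign, if necessary, it is positive near $\partial D_a$. We then replace $g$ by $PgP^T$, with a constant $P\in SL_2(\R)$, so that $g(z_0)=I$. These operations preserve (\ref{eq}) and the regularity or irregularity of the data.

\emph{Step 4. Holonomy.} Choose a path from $0$ to $r$ that avoids $\Sigma_\mu$, is real near $r$, and lies in $|s|<r$ except for its endpoint. Let
$$X_0=\{(\zeta,\tilde\zeta)=(se^{i\theta},se^{-i\theta}),\ \ s\text{ on the path},\ \theta\in\R\}.$$
By Step 1, this compact set contains no singular pair, so $g$ is holomorphic in a neighborhood of it. A polynomial Lax form $B[g]$ is holomorphic in a connected neighborhood of $X_0$. It is flat at the real points near $\partial D_a$, hence in the whole neighborhood. The circle $\partial D_a$ is contractible in $X_0$, so its holonomy is trivial.

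For $k\in E$, the form (\ref{W}) is a polynomial Lax form, since $\det g=1$. Thus the Cauchy data $(\varphi,\psi)$ of $g$ satisfy (\ref{GR}). So do the data $(\varphi,\Lambda(\varphi))$, and $\psi\ne\Lambda(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spurious}(ii)]
We start from the data $(\varphi,\psi)$ on $\partial D_a$ just constructed, and we open a channel from $D_a$ to infinity.

Let $M$ be the matrix of these data. They are real symmetric, and $\varphi(z_0)=I$. So if $T$ solves (\ref{ode}) for one branch, then $\varphi(T^T)^{-1}$ solves it for the other. Thus $H_+=(M^T)^{-1}$, and (\ref{inner}) gives the first of the identities
\begin{equation}\label{sym}
M^T=M,\qquad M(k^\dagger)=\bar{M(k)}.
\end{equation}
The second one follows by conjugating (\ref{ode}).

Let $F_0$ be the union of $\bar{D_a}$, its reflection, the segment $\omega$, and the half-axis $i[0,\infty]$. Let $F_1=F_0\cup\{|k|\ge\rho\}$ with $\rho$ large, and put $M=I$ on $F_1$ outside the two disks. Both sets are connected and have connected complements. Construct $\tilde M$ as in Lemma \ref{lem-ext}, with $F_1$ in place of $F$. By averaging $\mathcal EM$, we can arrange that $\tilde M$ satisfies (\ref{sym}) near $F_1$.

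From now on, $q=\tilde M^{-1}\partial_{\bar k}\tilde M$ on the sheet $+$ above $\C\setminus F_1$, and $q=0$ on the other sheet. Let $\omega_+=\omega\cap\bar\HH$. The square root $R$ continues to the pairs in $\bar{D_a}\times\bar{D_a}{}^\dagger$ and to $z\in\omega_+$. We claim that the compact set
$$X_1=X_0\cup V\cup\omega_+$$
contains no singular pair, if $V$ is a thin closed collar of $\partial D_a$ in $\bar{D_a}$.

For $V$, this follows from Theorem \ref{main}, and the solution given by that theorem equals $g$ in $V$, by Lemma \ref{lem-reg}. For $X_0$, it then follows from Lemma \ref{lem-dress}(b). For $z\in\omega_+\setminus\{0\}$, the sheets of $S$ are joined along $[z^\dagger,z]\subset\omega$. The function that equals $\tilde M$ on the sheet $+$ and $I$ on the other is therefore an invertible solution on $S$. For $z=0$, the proof of Lemma \ref{lem-axis} applies. This proves the claim.

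Let $N_\eps$ be the $\eps$-neighborhood of $F_1$, and set
$$M_\eps(k)=\tilde M(k)+\frac1\pi\int_{N_\eps}\frac{\partial_{\bar k}\tilde M(k')}{k'-k}\,dA(k'),\qquad q_\eps=M_\eps^{-1}\partial_{\bar k}M_\eps.$$
As $\eps\to0$, $M_\eps$ tends uniformly to $\tilde M$. For small $\eps$ it is invertible, it equals $I$ at infinity, and it satisfies (\ref{sym}) on $F_1$. Moreover $q_\eps=0$ in $N_\eps$, and $q_\eps=M_\eps^{-1}\partial_{\bar k}\tilde M$ elsewhere. By Lemma \ref{lem-K}, for small $\eps$ no pair of $X_1$ is singular for $q_\eps$, and the corresponding solutions $g_\eps$ tend to $g$ uniformly on $V$.

The domain $\bar\C\setminus F_0$ is simply connected and symmetric about the axis. The level curves of a symmetric Riemann map exhaust it by symmetric analytic Jordan domains $E_j$. For large $j$, the domain $E_j$ contains the support of $q_\eps$, and Lemmas \ref{lem-dress} and \ref{lem-axis} apply in $\Omega_j=\HH\setminus\bar{E_j}$. The singular points in $\bar{\Omega_j}\setminus D_a$ form a compact set that does not meet $F_0$. After increasing $j$, there are none. With $\Omega=\Omega_j$, the function $g_\eps$ is then a solution in $\bar\Omega\setminus D_a$. It is smooth across the axis and satisfies (\ref{decay}).

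By (\ref{axis}), $g_\eps=M_\eps^{-1}$ on the half-axis $i[0,\infty)$, so it is real symmetric there. A solution $\sum c_m(y)x^{2m}$ of (\ref{eq}) is determined by $c_0$, because the equation expresses $(2m+2)^2c_{m+1}$ through $c_0,\dots,c_m$. Since $g_\eps^T$ and $\bar{g_\eps}$ are also solutions, $g_\eps$ is real symmetric in $\bar\Omega\setminus D_a$. It is invertible and tends to $I$, so it is positive.

We claim that, for small $\eps$, the Cauchy data of $g_\eps$ on $\partial D_a$ are not regular in $D_a$. Otherwise, for a sequence $\eps\to0$, the function $g_\eps$ would agree in $V$ with the positive solution of its own Dirichlet problem in $D_a$. By the maximum principle, these solutions would converge to the positive solution with boundary value $\varphi$. That solution would equal $g$ in $V$, contrary to part (i).

Fix such an $\eps$. By (\ref{det}), $\det g_\eps=e^{2w}$, where
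$$w=\frac1{2\pi}\int\frac{\tr q_\eps}{R}\,dA.$$
The function $w$ is harmonic in all of $\widehat\Omega$, vanishes at infinity, and is holomorphic near $X_0$. It is real, because $\det g_\eps>0$ outside $D_a$. Hence $e^{-w}g_\eps$ is an Ernst solution in $\bar\Omega\setminus D_a$ that satisfies (\ref{decay}) and is holomorphic near $X_0$. As in Step 4, every polynomial Lax form has trivial holonomy along $\partial D_a$. By Proposition \ref{nec}, the Cauchy data on $\Gamma$ satisfy (\ref{GR}).

If these data were regular, with solution $g^\flat$, then Lemma \ref{lem-reg} would give $e^wg^\flat=g_\eps$ in $\Omega\setminus D_a$. The data of $g_\eps$ on $\partial D_a$ would then be regular in $D_a$, a contradiction.
\end{proof}

\end{document}
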